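\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}
\begin{center}
{\LARGE\bf Hauptmoduln for triangle groups:\\[4pt] A short proof of the integrality criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati and Shokri determined the large primes $p$ for which the Hauptmodul of the triangle group $(m_1,m_2,\infty)$ is $p$-integral. We give a short, self-contained proof of their theorem, in which Dwork's theory of formal congruences is replaced by a Wronskian identity and one comparison of coefficients. We then extend the theorem to all primes not dividing $2m_1m_2$, as they expected.
\end{abstract}

\section{Introduction}
It has been known since Schwarz that the Hauptmodul of a triangle group is obtained by inverting a quotient of two hypergeometric functions. For the modular group this produces the $j$-function, whose Fourier coefficients are integers. For the other triangle groups with a cusp the coefficients become rational after a rescaling, and one asks which primes divide their denominators. We first fix the series in question.

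Let $2\le m_1\le m_2\le\infty$ with $m_1$ finite, put $\lambda_i=1/m_i$ (where $1/\infty=0$), and assume $\lambda_1+\lambda_2<1$. Put $N=m_1m_2$ if $m_2$ is finite and $N=m_1$ otherwise. Let $J$ be the Hauptmodul of the group of type $(m_1,m_2,\infty)$ with values $1,0,\infty$ at the three vertices. By \cite[Theorem 1]{DGMS}, its expansion in a suitably scaled parameter $q$ at the cusp is the unique series $J=q^{-1}+\sum_{n\ge0}c_nq^n$ with
\begin{equation}\label{schwarz}
3\ddot J^2-2\dot J\,\dddot J=\dot J^4\left(\frac{1-\lambda_1^2}{(J-1)^2}+\frac{1-\lambda_2^2}{J^2}+\frac{\lambda_1^2+\lambda_2^2-1}{J(J-1)}\right),
\end{equation}
where the dot is $q\frac{d}{dq}$. As in \cite{MS}, we call $J$ \emph{$p$-integral} if a nonzero constant multiple of it has coefficients in $\Z_p$. The series defined in \cite{MS} through the Halphen system is $J(\kappa q)$ with $\kappa=\pm2N^2$, see \cite[\S2.2]{MS}. We only consider primes $p\nmid 2N$, so this rescaling has no effect.

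\begin{theo}[Movasati--Shokri]\label{main}
For a prime $p>2N$, the series $J$ is $p$-integral if and only if there are signs $\epsilon_1,\epsilon_2$ such that
\begin{equation}\label{cond}
\frac{p-\epsilon_1}{m_1}\quad\text{and}\quad\frac{p-\epsilon_2}{m_2}\quad\text{are integers of the same parity.}
\end{equation}
\end{theo}

For finite $m_2$, condition \eqref{cond} says that $p\equiv\epsilon_i\pmod{2m_i}$ for both $i$, or $p\equiv m_i+\epsilon_i\pmod{2m_i}$ for both $i$. For $m_2=\infty$ it says that $p\equiv\pm1\pmod{2m_1}$. This is the form in which it appears in \cite[Theorem 1]{MS}. A separate argument removes the lower bound on $p$ and confirms the expectation stated in \cite[\S3.5]{MS}.

\begin{theo}\label{small}
Theorem \ref{main} holds for every prime $p\nmid 2N$.
\end{theo}

\begin{coro}\label{hecke}
Let $n\ge3$ and $p\nmid 2n$. The Hauptmodul of the Hecke group $(2,n,\infty)$ is $p$-integral exactly when $p\equiv\pm1\pmod n$.
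\end{coro}

This criterion for Hecke groups was conjectured by Leo \cite{Leo} and proved for $p>4n$ in \cite{MS}.

The main difficulty in Theorem \ref{main} lies in a congruence of Dwork, Theorem \ref{dw} below, which is quoted without proof in \cite{MS}. Dwork \cite{Dw69,Dw73} deduces it from his formal congruences, which compare truncated hypergeometric series modulo every power of $p$. This method was greatly generalized by Delaygue, Rivoal and Roques \cite{DRR}. Another approach to such integrality results starts from a Frobenius structure on the differential equation, see Beukers and Vlasenko \cite{BV} and Vargas-Montoya \cite{VM}.

We need neither theory. The Wronskian shows that the $k$-th coefficient of the Schwarz map lies in $k^{-1}\Z_p$. In Dwork's congruence this coefficient is multiplied by a ratio $R(n-k)$ of hypergeometric coefficients, and $R(n-k)\equiv R(n)\pmod{pk}$. Hence the congruence can be checked term by term. To our knowledge this shortcut is new. The congruence for $R$ is Dwork's, and is the elementary starting point of his theory. The plan of comparing two Schwarz maps modulo $p$ is that of \cite{MS}. We carry it out with the classical normal form of the hypergeometric equation, which gives the Wronskian and also replaces the Euler identity and the coefficient computations used there.

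In \S\ref{method} we prove Dwork's congruence and the other tools. In \S\ref{proofs} we deduce the statements above. The proof of Theorem \ref{main} is complete at the end of \S\ref{proofmain}.

\section{Dwork method without formal congruences}\label{method}
Throughout, $p$ is an odd prime. For $x,y\in\Q_p$, not necessarily integral, $x\equiv y\pmod m$ means $x-y\in m\Z_p$. Congruences between series are meant coefficientwise.

\subsection{Dwork map}
Let $S=\Q\cap\Z_p\cap(0,1]$. For $x\in S$ there is exactly one $r(x)\in\{0,\dots,p-1\}$ with $x+r(x)\in p\Z_p$, and the Dwork map is
$$x\longmapsto x^*=\frac{x+r(x)}p .$$
Thus $x^*$ is the only $y\in S$ with $py-x\in\Z$, and $x^*=1$ exactly when $x=1$. The multiples of $p$ among the factors of $(x)_{pn}=x(x+1)\cdots(x+pn-1)$ are the numbers $p(x^*+i)$ with $0\le i<n$. Therefore
\begin{equation}\label{split}
(x)_{pn}=p^n\,(x^*)_n\,U_x(n),\qquad
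\sum_{i=0}^{pn-1}\frac p{x+i}\equiv\sum_{i=0}^{n-1}\frac1{x^*+i}\pmod p,
\end{equation}
where the unit $U_x(n)$ is the product of the remaining factors.

\begin{lemm}\label{units}
For $n\ge0$ and $k\ge1$ we have
$\dfrac{U_x(n+k)}{U_1(n+k)}\equiv\dfrac{U_x(n)}{U_1(n)}\pmod{pk}$.
\end{lemm}
\begin{proof}
The quotient $U_x(n+k)/U_x(n)$ is the product of the units among the numbers $x+pn+i$, $0\le i<pk$. These $pk$ numbers meet all classes of $\Z_p/pk\Z_p$ equally often. So modulo $pk$ the quotient does not depend on $x$.
\end{proof}

\subsection{Gauss hypergeometric function}
For arbitrary $a,b\in S$ put $\lambda_1=1-a-b$, $\lambda_2=a-b$ and
$$
A_n=\frac{(a)_n(b)_n}{n!^2},\qquad H_n=\sum_{i=0}^{n-1}\Big(\frac1{a+i}+\frac1{b+i}-\frac2{1+i}\Big),
$$
$$
F=\sum_{n\ge0}A_nz^n,\qquad G=\sum_{n\ge1}A_nH_nz^n,\qquad D=\frac GF=\sum_{k\ge1}d_kz^k,\qquad q(z)=ze^{D}.
$$
We call $D$ the Schwarz map. A star on any of these objects means that $a,b$ are replaced by $a^*,b^*$. Since $\binom cn\in\Z_p$ for $c\in\Z_p$, the series $F$ and $(1-z)^c$ lie in $1+z\Z_p[[z]]$.

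Let $\theta=z\frac d{dz}$. The functions $F$ and $F\log z+G=F\log q$ are the Frobenius solutions of $\theta^2y=z(\theta+a)(\theta+b)y$. Multiplication by $(1-z)^{(a+b)/2}$ brings this equation to its normal form: $u=(1-z)^{(a+b)/2}F$ and $u\log q$ satisfy
\begin{equation}\label{normal}
\theta^2y=Qy,\qquad 4Q=(\lambda_1^2-\lambda_2^2-1)\frac z{1-z}+(\lambda_1^2-1)\Big(\frac z{1-z}\Big)^2.
\end{equation}
There is no first order term, so the Wronskian $u^2\,\theta\log q$ is constant. Evaluating it at $z=0$ gives
\begin{equation}\label{wronski}
1+\theta D=u^{-2}.
\end{equation}

\begin{lemm}\label{three}
\begin{enumerate}
\item[(i)] We have $kd_k\in\Z_p$ for all $k$.
\item[(ii)] If $\lambda_i^*=\pm\lambda_i$ for $i=1,2$, with independent signs, then $D^*=D$.
\item[(iii)] If $D^*\equiv D\pmod p$, then $\lambda_i^*\equiv\pm\lambda_i\pmod p$ for $i=1,2$.
\end{enumerate}
\end{lemm}
\begin{proof}
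Part (i) follows from \eqref{wronski}, since $u\in1+z\Z_p[[z]]$. For (ii), the squares $\lambda_i^2$ determine $Q$, hence $u$ by the recursion in \eqref{normal}, hence $D$. In (iii), \eqref{wronski} gives $(u^*)^2\equiv u^2\pmod p$. As $u^*+u$ is a unit, $u^*\equiv u$, and so $Q^*\equiv Q$. The two coefficients in \eqref{normal} now give $(\lambda_i^*)^2\equiv\lambda_i^2$.
\end{proof}

We also recall the link with the Hauptmodul. Let $z(q)$ be the inverse of $q(z)$. By \eqref{wronski}, $v=\dot z/z$ equals $u^2$, so \eqref{normal} becomes $2v\ddot v-3\dot v^2=4Qv^4$. Substituting $z=1/J$ and $v=-\dot J/J$ turns this into \eqref{schwarz}. Thus the solution of \eqref{schwarz} is
\begin{equation}\label{inverse}
J=1/z(q).
\end{equation}

\subsection{Dwork's congruence}
\begin{theo}[Dwork]\label{dw}
We have $D^*(z^p)\equiv pD(z)\pmod p$.
\end{theo}
\begin{proof}
As $F$ is a unit of $\Z_p[[z]]$, it suffices to prove $F(z)D^*(z^p)\equiv pG(z)$. Fix $0\le j<p$. We compare the coefficients of $z^{pn+j}$. Put
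$$
R(n)=\frac{A_{pn+j}}{A_n^*},\qquad \rho(t)=\frac{(a+t)_j\,(b+t)_j}{(1+t)_j^2}.
$$
Then $A_{pn+j}=A_{pn}\,\rho(pn)$, and $\rho\in\Z_p[[t]]$ because $j!$ is a unit. By \eqref{split},
$$
R(n)=\frac{U_a(n)}{U_1(n)}\cdot\frac{U_b(n)}{U_1(n)}\cdot\rho(pn),
$$
so Lemma \ref{units} gives $R(n-k)\equiv R(n)\pmod{pk}$ for $1\le k\le n$. Since $kd_k^*\in\Z_p$ and $D^*F^*=G^*$, the coefficient of $z^{pn+j}$ in $F(z)D^*(z^p)$ is
$$
\sum_{k=1}^n d_k^*A_{n-k}^*R(n-k)\equiv R(n)\sum_{k=1}^n d_k^*A_{n-k}^*=R(n)A_n^*H_n^*=A_{pn+j}H_n^*\pmod p.
$$
By \eqref{split} we have $H_n^*\equiv pH_{pn}\pmod p$. Logarithmic differentiation of $\rho$ gives
$$
A_{pn+j}(H_{pn+j}-H_{pn})=A_{pn}\,\rho'(pn)\in\Z_p .
$$
Hence $A_{pn+j}H_n^*\equiv pA_{pn+j}H_{pn+j}\pmod p$, and this is the coefficient of $z^{pn+j}$ in $pG$.
\end{proof}

The next corollary combines Theorem \ref{dw} with the Dieudonn\'e--Dwork lemma \cite[Ch.~IV, \S2]{Ko}, whose usual proof we include.

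\begin{coro}\label{crit}
We have $q(z)\in\Z_p[[z]]$ if and only if $D^*\equiv D\pmod p$.
\end{coro}
\begin{proof}
Let $f=e^D=\sum f_nz^n$ and $g=f(z)^p/f(z^p)$. By Theorem \ref{dw},
$$\log g=pD(z)-D(z^p)\equiv (D^*-D)(z^p)\pmod p.$$
The maps $\exp$ and $\log$ exchange $pz\Z_p[[z]]$ and $1+pz\Z_p[[z]]$, so $D^*\equiv D$ is equivalent to $g\equiv1\pmod p$. If $f$ has coefficients in $\Z_p$, then $f(z)^p\equiv f(z^p)$, and $g\equiv 1$. Conversely, let $g\equiv1$, and suppose by induction that $h=\sum_{i<n}f_iz^i$ lies in $\Z_p[z]$, where $n\ge1$. The identity $f(z)^p=f(z^p)g$ shows that $pf_n$ is the coefficient of $z^n$ in $h(z^p)g-h(z)^p\in p\Z_p[[z]]$. So $f_n\in\Z_p$.
\end{proof}

\subsection{Bounded denominators}
The definition of $p$-integrality allows a constant factor. The only purpose of the next lemma is to show that this factor is never needed. The argument is modelled on the proof of the Mason--Stothers theorem and uses the cusp form of \cite[Theorem 2]{DGMS}. Here $\lambda_i=1/m_i$.

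\begin{lemm}\label{bounded}
If $J$ is $p$-integral, then $c_n\in\Z_p$ for all $n$.
\end{lemm}
\begin{proof}
The $c_n$ are bounded, so $J$ converges for $0<|q|_p<1$ in $\C_p$. At a zero of $J-1$ of order $e$, the lowest terms of \eqref{schwarz} give $e^2-1=e^2(1-\lambda_1^2)$, that is, $e=m_1$. In the same way the zeros of $J$ have order $m_2$, and there are none if $m_2=\infty$. Hence
$$
\Delta=\frac{\dot J^{N}}{(J-1)^{N(1-\lambda_1)}J^{N(1-\lambda_2)}}=\pm q^\nu+\cdots,\qquad \nu=N(1-\lambda_1-\lambda_2)>0,
$$
has no pole in the open unit disc. By Weierstrass preparation, its power series converges there. For $0<s<1$ consider the Gauss norm $\|\sum x_nq^n\|=\max|x_n|_p\,s^n$, which is multiplicative. From $\|J\|\ge1/s>1$ we get $\|J-1\|=\|J\|\ge\|\dot J\|$, and so
$$s^\nu\le\|\Delta\|\le\|J\|^{-\nu}.$$
Thus $|c_n|_p\,s^n\le 1/s$. Now let $s\to1$.
\end{proof}

\section{Proofs}\label{proofs}
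From now on $p\nmid2N$, $\lambda_i=1/m_i$, and accordingly
$$a=\tfrac12(1-\lambda_1+\lambda_2),\qquad b=\tfrac12(1-\lambda_1-\lambda_2).$$

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
By Lemma \ref{bounded} and \eqref{inverse}, $J$ is $p$-integral exactly when $z(q)$, or equivalently its inverse $q(z)=z+\cdots$, has coefficients in $\Z_p$. So Corollary \ref{crit} and Lemma \ref{three} give
\begin{equation}\label{sandwich}
\lambda_i^*=\pm\lambda_i\ \ (i=1,2)\ \Longrightarrow\ J\text{ is $p$-integral}\ \Longrightarrow\ \lambda_i^*\equiv\pm\lambda_i\!\!\pmod p\ \ (i=1,2).
\end{equation}

The condition on the left is equivalent to \eqref{cond}. Indeed, $\lambda_i^*=\epsilon_i\lambda_i$ for $i=1,2$ means that $a^*,b^*$ are the numbers $\frac12(1-\epsilon_1\lambda_1\pm\epsilon_2\lambda_2)$, which lie in $S$ because $\lambda_1+\lambda_2<1$. Put $n_i=(p-\epsilon_i)/m_i$. By the characterization of the Dwork map, this happens exactly when both numbers $\frac12(p-1-\epsilon_1n_1\pm\epsilon_2n_2)$ are integers, that is, when $n_1,n_2$ are integers of the same parity.

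It remains to see that for $p>2N$ the congruences on the right of \eqref{sandwich} are equalities. If $m_2=\infty$, then $a=b$ and $\lambda_2^*=0=\lambda_2$. Let $m_i$ be finite and put $k=m_i\lambda_i^*\in\Z_p$. The numbers
\begin{equation}\label{steps}
p\lambda_1^*-\lambda_1=p-1-r(a)-r(b),\qquad p\lambda_2^*-\lambda_2=r(a)-r(b)
\end{equation}
are integers, so $pk\in\Z$ and hence $k\in\Z$. Since $0<a^*,b^*<1$, we have $|k|<m_i$, so $|k\mp1|\le m_i<p$. Therefore $k\equiv\pm1\pmod p$ forces $k=\pm1$. \qed

\subsection{Proof of Theorem \ref{small}}
The size of $p$ was used only in the last step above. So we assume that $J$ is $p$-integral, fix $i$ with $m_i$ finite, and must show that $\lambda_i^*=\pm\lambda_i$.

Let $a_n,b_n,D_n,\lambda_{i,n}$ be obtained by applying the star $n$ times. We have $D_1\equiv D_0\pmod p$, and $D_{n+1}(z^p)\equiv pD_n(z)$ by Theorem \ref{dw}. By induction $D_{n+1}\equiv D_n$ for all $n$. Lemma \ref{three}(iii) then shows that $\{a_n,b_n\}$ is congruent modulo $p$ to $\{a,b\}$ or to $\{1-a,1-b\}$. Now $r(x)$ depends only on $x$ modulo $p$, and $r(1-x)=p-1-r(x)$. So by \eqref{steps} the integers $k_n=m_i\lambda_{i,n}$ satisfy
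$$
k_0=1,\qquad |pk_{n+1}-k_n|=M\quad(n\ge0),
$$
where $M$ is a multiple of $m_i$ that does not depend on $n$. The sequence $(k_n)$ is periodic, since the Dwork map permutes the finite set $S\cap\frac1{2N}\Z$. Let $K=\max|k_n|$. Choosing $n$ first with $|k_{n+1}|=K$ and then with $k_{n+1}=1$, we find
$$pK-K\le M\le p+K.$$
Thus $K\le p/(p-2)$. For $p\ge5$ this gives $K=1$, so $k_1=\pm1$ as required.

Let $p=3$. Then $M=|3k_1-1|\le6$ and $3\nmid k_1$, so $(k_1,M)$ is $(1,2)$, $(-1,4)$ or $(2,5)$. Hence for each finite $m_i$, either $m_i\in\{2,4\}$ and $\lambda_i^*=\pm\lambda_i$, or $m_i=5$ and $\lambda_i^*=2/5$. We must exclude the second possibility. The type $(5,\infty,\infty)$ has $\lambda_1^*=-3/5$, so only the three types in the table below remain.

From $D^*\equiv D$ we get $q^*(z)\equiv q(z)$, and so $c_n^*\equiv c_n\pmod 3$ for all $n$. With $\gamma_\pm=\lambda_1^2\pm\lambda_2^2$, the coefficients of the solution of \eqref{schwarz}, listed in \cite[\S2.3]{DGMS}, satisfy
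$$
c_2=\frac{\gamma_-(2-\gamma_+-\gamma_-^2)}{54},\qquad
c_5\big|_{\gamma_-=0}=\frac{729-4510\gamma_++7372\gamma_+^2-2536\gamma_+^3}{2^{21}\cdot27}.
$$
These formulas give the following values.
$$
\begin{array}{c|c|c|r|r}
(m_1,m_2)&n&C&Cc_n&Cc_n^*\\ \hline
(2,5)&2&2\cdot100^3&12957&5273\\
(4,5)&2&2\cdot400^3&101173&-408603\\
(5,5)&5&2^{21}\cdot5^6&239631&-24541
\end{array}
$$
In each row exactly one of the last two entries is divisible by $3$, a contradiction. \qed

\subsection{Proof of Corollary \ref{hecke}}
The integers $(p-1)/2$ and $(p+1)/2$ have opposite parity. So for $m_1=2$ the parity in \eqref{cond} can always be matched by the choice of $\epsilon_1$, and the condition reduces to $n\mid p-\epsilon_2$. \qed

\subsection{Final remarks}
The proof of Theorem \ref{dw} also works for $A_n=(a_1)_n\cdots(a_\ell)_n/n!^\ell$ with $a_i\in S$ and the corresponding sums $H_n$. Identity \eqref{wronski} is then unavailable, but the bound $kd_k\in\Z_p$ can be proved along the way. If it holds for all parameters and all $k<n$, our argument gives the congruence up to degree $n$. In degree $n$ this reads $pd_n\equiv d^*_{n/p}\pmod p$, with right side $0$ when $p\nmid n$, and so $nd_n\in\Z_p$.

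We have not treated the primes dividing $2N$. For these the parameters $a,b$ need not lie in $\Z_p$, and the answer depends on the scaling of $q$.

{\small
\begin{thebibliography}{9}
\bibitem{BV} F. Beukers and M. Vlasenko, On $p$-integrality of instanton numbers, \emph{Pure Appl. Math. Q.} 19 (2023).
\bibitem{DRR} E. Delaygue, T. Rivoal and J. Roques, On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps, \emph{Mem. Amer. Math. Soc.} 246 (2017); arXiv:1309.5902.
\bibitem{DGMS} C. F. Doran, T. Gannon, H. Movasati and K. M. Shokri, Automorphic forms for triangle groups, \emph{Commun. Number Theory Phys.} 7 (2013); arXiv:1307.4372.
\bibitem{Dw69} B. Dwork, $p$-adic cycles, \emph{Publ. Math. IH\'ES} 37 (1969), 27--115.
\bibitem{Dw73} B. Dwork, On $p$-adic differential equations IV: generalized hypergeometric functions as $p$-adic analytic functions in one variable, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973).
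\bibitem{Ko} N. Koblitz, \emph{$p$-adic Numbers, $p$-adic Analysis, and Zeta-Functions}, 2nd ed., Springer, 1984.
\bibitem{Leo} J. G. Leo, \emph{Fourier coefficients of triangle functions}, Ph.D. thesis, UCLA, 2008.
\bibitem{MS} H. Movasati and K. M. Shokri, Automorphic forms for triangle groups: Integrality properties, arXiv:1407.3515 (2014).
\bibitem{VM} D. Vargas-Montoya, $p$-Integrality of canonical coordinates, arXiv:2306.03495 (2023).
\end{thebibliography}
}
\end{document}
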